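\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\title{The Singular Locus of the Moduli Space of Smooth Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
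We determine the connected and the irreducible components of the singular locus of the moduli space of smooth complex hypersurfaces of degree $d$ in $\PP^{n-1}$, for all $n,d\geq3$ with $n+d\geq8$. This locus is disconnected exactly when $d-1$ is a power of a prime $p>n$, excluding the case where $p=n+1$ is a Fermat prime. Its irreducible components are characterized by arithmetic conditions on the eigenvalues of an automorphism of prime order. The general member of each component has a cyclic projective automorphism group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\noindent\emph{Notation.}
\begin{enumerate}
\item $V$ is the complex vector space of linear forms in $n$ variables, and $S^dV$ is the space of forms of degree $d$. A form is \emph{smooth} if its partial derivatives have no common zero besides the origin.
\item We put $\zeta_r=\exp(2\pi\sqrt{-1}/r)$ and $\mu_r=\langle\zeta_r\rangle$.
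\item $\Aut(F)$ is the stabilizer of $F$ in $\GL(V)$. The projective automorphism group of $\{F=0\}$ is $G_F=\Aut(F)/\mu_d$.
\item A monomial of degree $d$ is \emph{reduced} if its exponents are at most $d-2$. The other monomials are the $x^{d-1}y$, one for each ordered pair $(x,y)$ of variables.
\item A multiset is written $e=\sum e(a)[a]$. For a function $f$ we put $f(e)=\sum e(a)f(a)$.
\end{enumerate}

\section{Introduction}

Let $\calM$ be the coarse moduli space of smooth hypersurfaces of degree $d$ in $\PP^{n-1}_\CC$. A natural problem is to find the components of its singular locus $\calS$. Throughout the paper we assume
\[
n\geq3,\qquad d\geq3,\qquad n+d\geq8.
\]
The last inequality omits only the classical cases of plane cubics, plane quartics and cubic surfaces. In this range $\calS$ is the locus of hypersurfaces with a nontrivial projective automorphism.

For the moduli space of curves, Cornalba found the irreducible components of the singular locus \cite{Cor}; see also \cite{Cat}. Kulkarni found its isolated points \cite{Kul}, and Bartolini--Costa--Izquierdo showed that it is connected for only finitely many genera \cite{BCI}. For hypersurfaces, the problem of describing the components is discussed by Gonz\'alez-Aguilera--Liendo--Montero--Villaflor Loyola \cite[Introduction]{GLMV}. The possible orders of automorphisms are known \cite{GL11,GL13,Zhe}, and Badr--Bars studied the loci of plane curves with a given group \cite{BB}. The components of $\calS$ for cubic threefolds and fourfolds can be read from the computer-assisted classification of Fu--Wang--Zheng \cite{FWZ}. Zhu found the seven components for quartic threefolds \cite{Zhu}. To our knowledge, neither the connected nor the irreducible components have been determined for arbitrary $(n,d)$.

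Our first result concerns connectedness. Recall that a Fermat prime is a prime of the form $2^r+1$ with $r\geq1$.

\begin{thm}\label{thm:connected}
The locus $\calS$ is disconnected if and only if both of the following hold:
\begin{enumerate}
\item $d-1$ is a power of a prime $p>n$;
\item $p\neq n+1$, or $p$ is not a Fermat prime.
\end{enumerate}
In that case the number of connected components is
\begin{equation}\label{eq:count}
1+\frac1{p-1}\sum_{\ell\mid\gcd(n-1,\,p-1)}\mu(\ell)\binom{(p-1)/\ell}{(n-1)/\ell},
\end{equation}
where $\mu$ is the M\"obius function. One of them contains the Fermat hypersurface. Each of the others is irreducible, and $G_F$ is a cyclic $p$-group for all of its members.
\end{thm}

In particular, $\calS$ is connected whenever $d\leq n+1$. The first disconnected case is that of plane sextics. There the smooth curves
\[
z^6+x^5z+y^5z+\lambda_1x^3yz^2+\lambda_2xy^2z^3+\lambda_3x^2y^4=0
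\]
form a second connected component.

We need some terminology for the irreducible components. A \emph{type} $\tau=(p,m,c)$ consists of a prime $p$, an element $c\in\FF_p$, and a function $m\colon\FF_p\to\ZZ_{\geq0}$ with sum $n$ whose support $\Sigma$ has at least two elements. Choose a decomposition $V=\bigoplus_{a\in\Sigma}V_a$ with $\dim V_a=m(a)$, and let $g$ act on $V_a$ by $\zeta_p^a$. Put
\[
W_\tau=\{F\in S^dV\mid gF=\zeta_p^cF\},\qquad \varphi(a)=c-(d-1)a.
\]
The space $W_\tau$ contains a smooth form exactly when $m(a)\leq m(\varphi(a))$ for all $a$ (Proposition~\ref{prop:exist}). We then call $\tau$ \emph{admissible}, and write $Z_\tau\subset\calM$ for the image of the smooth forms in $W_\tau$. There are finitely many admissible types, and $\calS$ is the union of the irreducible sets $Z_\tau$.

An affine bijection $\alpha(a)=ua+b$ of $\FF_p$ takes $\tau$ to the \emph{equivalent} type $(p,m\circ\alpha^{-1},uc+db)$, which has the same $Z_\tau$. A \emph{relation} is a multiset of $d$ elements of $\Sigma$ with sum $c$. The relations $e_a=(d-1)[a]+[\varphi(a)]$, for $a\in\Sigma$, are called \emph{basic}. A \emph{reduction} of $\tau$ is a nonconstant map $f\colon\Sigma\to\FF_q$, with $q$ prime, such that $f(e)$ has the same value $c'$ for all relations $e$. It defines a type $f_*\tau=(q,f_*m,c')$.

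\begin{defn}
An admissible type $\tau$ is
\begin{enumerate}
\item \emph{primitive} if every reduction $f$ is injective, and every multiset $e$ of $d$ elements of $\Sigma$ with $f(e)=c'$ is a relation;
\item \emph{symmetric} if some affine bijection $\alpha\neq\mathrm{id}$ fixes $\tau$ and each non-basic relation, and $m(\varphi(a))=1$ for each $a\in\Sigma$ moved by $\alpha$;
\item \emph{split} if, for some $a\in\Sigma$, the only relation containing $a$ is $d[a]$, and $(d,m(a))$ is $(3,2)$, $(3,3)$ or $(4,2)$.
\end{enumerate}
\end{defn}

Let $D_\tau\leq\GL(V)$ consist of the maps that act on each $V_a$ by a scalar $t_a$, with $\prod_a t_a^{e(a)}=1$ for every relation $e$. Put $\overline D_\tau=D_\tau/\mu_d$. A reduction $f$ gives the subgroup of order $q$ of $\overline D_\tau$ generated by the projective class of $(\zeta_q^{f(a)})_a$, and every subgroup of prime order arises in this way.

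\begin{thm}\label{thm:irreducible}
Let $\tau$ be admissible. Then $Z_\tau$ is an irreducible component of $\calS$ if and only if $\tau$ is primitive, not symmetric and not split. In that case:
\begin{enumerate}
\item a general $F\in W_\tau$ has $\Aut(F)=D_\tau$, and $G_F$ is cyclic;
\item $Z_{\tau'}=Z_\tau$ if and only if $\tau'$ is equivalent to $f_*\tau$ for a reduction $f$ of $\tau$.
\end{enumerate}
\end{thm}

For $p\mid d(d-1)$, these conditions exclude only three explicit series (Corollary~\ref{cor:explicit}). For other primes they amount to a finite calculation with zero sums in $\FF_p$. The cyclic group in (1) can have composite order (Remark~\ref{rmk:composite}).

Both proofs compute only the normalizer of a subgroup of prime order, and then control the whole of $G_F$ by the theory of Frobenius groups. For curves, Catanese reduces to the normalizer by means of the Hurwitz formula \cite[\S3]{Cat}. For Theorem~\ref{thm:connected} we also need smooth forms with certain non-abelian groups. We obtain them by lifting forms of Hermitian type from characteristic $p$.

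Section~\ref{sec:prelim} contains the preliminaries, and \S\ref{sec:lift} the lifting criterion. Theorem~\ref{thm:connected} is proved in \S\ref{sec:conn}. We then compute normalizers and prove Theorem~\ref{thm:irreducible}. Explicit lists are collected in the last section.

\section{Preliminaries}\label{sec:prelim}

\subsection{Slices}

A smooth form of degree at least $3$ has a finite automorphism group \cite{MM}. The smooth forms thus make up an affine variety in which all orbits are closed. We use the following consequences of Luna's slice theorem \cite{Lun}.

\begin{lem}\label{lem:slice}
Let $F\in S^dV$ be smooth.
\begin{enumerate}
\item Let $T_F$ be an $\Aut(F)$-stable complement of $\mathfrak{gl}(V)F$ in $S^dV$. For small $v\in T_F$, the group $G_{F+v}$ is the stabilizer of $v$ in $G_F$. The map $v\mapsto[F+v]$ identifies the analytic germs $(T_F/G_F,0)$ and $(\calM,[F])$.
\item Let $L\leq\GL(V)$ be a reductive group, possibly disconnected, with Lie algebra $\mathfrak l$. Let $W$ be an $L$-stable subspace of $S^dV$ containing $F$, and let $L_F$ be the stabilizer of $F$. Then the stabilizer in $L$ of a general element of $W$ is conjugate to the kernel of the action of $L_F$ on $W/\mathfrak lF$.
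\end{enumerate}
\end{lem}

\subsection{Automorphisms of prime order}

A generator of a subgroup $P\leq G_F$ of prime order $p$ lifts to an element $g\in\GL(V)$ of order $p$. Thus $(F,P)$ has a type, which is well defined up to equivalence. Given a type, we write $P$ for the image of $\langle g\rangle$ in $\PGL(V)$. We choose a basis $x_{a,1},\ldots,x_{a,m(a)}$ of $V_a$, and call its elements the variables of \emph{weight} $a$. The second index is omitted if $m(a)=1$.

When $p\mid d-1$, we always translate the weights so that $c=0$. Then $\varphi=0$, and admissibility means $m(a)\leq m(0)$ for all $a$. We call an admissible type \emph{thin} if $p\mid d-1$ and $m(0)=1$. For $p\mid d-1$ and distinct weights $a,b$, we have
\begin{equation}\label{eq:pair}
i[a]+(d-i)[b]\text{ is a relation}\iff i\equiv b/(b-a)\pmod p.
\end{equation}

\begin{lem}\label{lem:bertini}
Let $z$ be a variable, and let $W$ be spanned by monomials of degree $d$. Suppose that $x^{d-1}z\in W$ for every variable $x$, and that for any two variables $W$ contains a monomial involving no others. Then a general element of $W$ is smooth.
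\end{lem}

\begin{proof}
By the second condition, the base locus consists of coordinate points. By the first, a general element is smooth at these points. Now apply Bertini's theorem.
\end{proof}

The next criterion is elementary. For the use of sums of Klein forms, compare \cite{GL13,Zhe} and \cite[Proposition~4.6]{XZ}.

\begin{prop}\label{prop:exist}
The space $W_\tau$ contains a smooth form if and only if $m(a)\leq m(\varphi(a))$ for all $a$.
\end{prop}

\begin{proof}
Set all variables of weight different from $a$ equal to zero. Then $\partial F/\partial x$ vanishes unless $x$ has weight $\varphi(a)$. If $m(a)>m(\varphi(a))$, the remaining derivatives have a nontrivial common zero.

Conversely, assume the inequalities. If $p\nmid d-1$, then $\varphi$ is bijective, so $m\circ\varphi=m$. The form
\begin{equation}\label{eq:klein}
F_0=\sum_{a\in\Sigma}\sum_{j=1}^{m(a)}x_{a,j}^{d-1}x_{\varphi(a),j}
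\end{equation}
lies in $W_\tau$. It is a sum, in disjoint sets of variables, of the smooth Klein forms $y_1^{d-1}y_2+\cdots+y_k^{d-1}y_1$ with $k\geq1$. Hence it is smooth.

If $p\mid d-1$, divide the variables $x_{a,j}$ into $m(0)$ blocks according to $j$. By \eqref{eq:pair}, Lemma~\ref{lem:bertini} applies to each block with $z=x_{0,j}$. The sum of the resulting forms is smooth.
\end{proof}

If $\tau$ is admissible and $p\nmid d(d-1)$, we may translate so that $c=0$. The $\varphi$-orbit of a nonzero weight has some length $k\leq n$, and $p$ divides $(1-d)^k-1$. So there are only finitely many admissible types.

\subsection{The singular locus}

Let $F\in W_\tau$ be smooth, and put $\mathfrak l=\bigoplus_a\mathfrak{gl}(V_a)$. Then $T_F^P=T_F\cap W_\tau\cong W_\tau/\mathfrak lF$. By Lemma~\ref{lem:slice}(1), near any point $[F']\in\calM$ the set $Z_\tau$ is the image of the union of the spaces $T_{F'}^{P'}$, where $P'\leq G_{F'}$ has type $\tau$. Thus the irreducible constructible set $Z_\tau$ is closed. If $\rho(\tau)$ is the number of reduced monomials in $W_\tau$, then
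\begin{equation}\label{eq:dim}
\dim Z_\tau=\dim W_\tau-\sum_am(a)^2=\rho(\tau)+\sum_am(a)\bigl(m(\varphi(a))-m(a)\bigr).
\end{equation}

\begin{prop}\label{prop:sing}
Each $Z_\tau$ has codimension at least $2$. Consequently, $G_F$ acts faithfully on $T_F$ for every smooth $F$, and $\calS=\bigcup_\tau Z_\tau$.
\end{prop}

\begin{proof}
Call a monomial \emph{bad} if it is not in $W_\tau$. The codimension is the number of bad monomials, minus twice the number of pairs $\{x,y\}$ of variables of different weights.

Suppose that $d\geq5$ or $(d,p)=(4,3)$. Each such pair gives at least two bad monomials $x^iy^{d-i}$ with $0<i<d$. Fix one pair. For each further variable $z$, one of $x^2yz^{d-3}$ and $xy^2z^{d-3}$ is bad. This suffices if $n\geq4$. If $n=3$, then $d\geq5$, and one of $x^{d-2}yz$ and $x^{d-3}y^2z$ is a further bad monomial.

Suppose that $(d,p)=(3,2)$. Put $r=m(0)\geq s=m(1)$, so that $r+s\geq5$. The codimension is $\frac12rs(r-3)+\binom{s+2}3\geq2$.

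In the remaining cases $d\leq4$ and $p\nmid d-1$. By \eqref{eq:dim}, the codimension is the number of bad reduced monomials. Fix a pair $\{x,y\}$ as above. Since $n+d\geq8$, there are at least two monomials $M$ of degree $d-1$ in the other variables with exponents at most $d-2$. For each of them, $xM$ or $yM$ is bad.

It follows that every nontrivial element of $G_F$ has a fixed space of codimension at least $2$ in $T_F$. By the Chevalley--Shephard--Todd theorem, $T_F/G_F$ is smooth at $0$ only if $G_F=1$.
\end{proof}

\section{Hermitian forms and liftability}\label{sec:lift}

In this section $d-1$ is a power of a prime $p$.

\subsection{A lifting criterion}

Let $\calO\subset\CC$ be the localization of the ring of integers of a number field at a prime above $p$, with residue field $\kappa$. For an $\calO$-lattice $M$, put $\overline M=M\otimes\kappa$. Let $\overline M{}'\subset S^{d-1}\overline M$ be the span of the $(d-1)$-th powers. It is a Frobenius twist of $\overline M$.

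The forms over $\kappa$ used below are the nonsingular $q$-bic forms of \cite{Che}, with $q=d-1$. The cohomological step is a version of the periodicity of symmetric powers found by Almkvist--Fossum \cite{AF}.

\begin{prop}\label{prop:lift}
Let $\Gamma$ be a finite group whose Sylow $p$-subgroup $P$ has order $p$. Let $M$ be an $\calO\Gamma$-lattice of rank $n$ such that
\begin{enumerate}
\item a generator of $P$ acts on $\overline M$ with a single Jordan block;
\item $M^P\neq0$;
\item $\overline M{}'\cong\overline M{}^*$ as $\kappa\Gamma$-modules.
\end{enumerate}
Then $\Gamma$ fixes a smooth form in $S^d(M\otimes\CC)$.
\end{prop}

\begin{proof}
By (3), there is a nondegenerate invariant tensor in $\overline M{}'\otimes\overline M$. It gives an invariant form
\[
\overline F=\sum_{i,j}h_{ij}x_i^{d-1}x_j,\qquad\det(h_{ij})\neq0.
\]
Its partial derivatives are $\sum_ih_{ij}x_i^{d-1}$, so their resultant is nonzero. Every lift of $\overline F$ to $S^dM$ is therefore smooth. The obstruction to an invariant lift lies in $H^1(\Gamma,S^dM)$, which embeds in $H^1(P,S^dM)$. We show that the latter group vanishes.

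By (1) the space $\overline M{}^P$ is a line, and by (2) the map $M^P\to\overline M{}^P$ is onto. Hence a uniformizer acts injectively on $H^1(P,M)$. This group is killed by $p$, so $H^1(P,M)=0$.

Put $R=\calO[P]$. By (1) and Nakayama's lemma, there is an exact sequence $0\to K\to R\to M\to0$, where $K$ has rank $p-n$. It splits over $\calO$, so the Koszul complex
\[
0\to\Lambda^{p-n}K\otimes S^{d-p+n}R\to\cdots\to K\otimes S^{d-1}R\to S^dR\to S^dM\to0
\]
is exact. The group $P$ permutes the monomials in $S^jR$. Thus $S^jR$ is $R$-free if $p\nmid j$, and it is the sum of $\calO$ and a free module if $p\mid j$. Since $d\equiv1\pmod p$, the terms $\Lambda^iK\otimes S^{d-i}R$ with $i\neq1$ are free, and the term with $i=1$ is the sum of $K$ and a free module. Dimension shifting gives
\[
H^1(P,S^dM)\cong H^2(P,K)\cong H^1(P,M)=0.\qedhere
\]
\end{proof}

\subsection{Two families of groups}

\begin{prop}\label{prop:extra}
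Let $\tau$ be a thin type with prime $p$. Suppose that
\begin{enumerate}
\item[(a)] $\Sigma$ is stable under a nontrivial subgroup $U\leq\FF_p^\times$, or
\item[(b)] $n=p-1$ is a power of $2$.
\end{enumerate}
Then there is $[F]\in Z_\tau$ such that $G_F$ is not a $p$-group.
\end{prop}

\begin{proof}
(a) Take $\calO$ containing $\zeta_p$, and put
\[
M=\calO[\theta]\Big/\prod_{a\in\Sigma}(\theta-\zeta_p^a).
\]
Let $g$ act as multiplication by $\theta$, and let $u\in U$ act by the substitution $\theta\mapsto\theta^u$. The latter is well defined because $u\Sigma=\Sigma$. We get an action of $\Gamma=\langle g\rangle\rtimes U$. Condition (2) of Proposition~\ref{prop:lift} holds since $0\in\Sigma$. We have $\overline M=\kappa[\theta]/(\theta-1)^n$, which gives (1). This module is defined over $\FF_p$, so $\overline M{}'\cong\overline M$.

Send $\lambda\in\overline M{}^*$ to the function $t\mapsto\lambda(\theta^t)$ on $\FF_p$. This identifies $\overline M{}^*$ with the polynomials in $t$ of degree less than $n$, on which $\Gamma$ acts by affine substitutions. For two such polynomials, put
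\[
\langle f,h\rangle=\sum_{i=0}^{n-1}(-1)^if^{(i)}h^{(n-1-i)}.
\]
The right side has zero derivative and degree at most $n-1<p$, so it is constant. In the monomial basis this pairing is antidiagonal, with entries $\pm i!\,(n-1-i)!\neq0$. It is invariant under translations, and $t\mapsto ut$ multiplies it by $u^{n-1}$. As $U$ acts freely on the $n-1$ nonzero weights, $u^{n-1}=1$. Hence $\overline M$ is self-dual, and (3) holds.

The resulting smooth $\Gamma$-invariant form lies in $W_\tau$. The nontrivial elements of $U$ do not commute with $g$, so $U$ embeds in $G_F$.

(b) Consider the nondegenerate quadratic form $\Tr_{\FF_n/\FF_2}(v^{n+1})$ on $\FF_{n^2}$. Let $E$ be the associated extraspecial group of order $2n^2$, with centre $Z$. The $p$-th roots of unity in $\FF_{n^2}$ act on $E/Z=\FF_{n^2}$ by isometries, freely away from $0$. The group $\Aut(E)$ maps onto the orthogonal group, and the kernel is a $2$-group \cite{Win}. So this action lifts to $E$, and we can form $\Gamma=E\rtimes P$ with $|P|=p$.

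In every characteristic other than $2$, the group $E$ has a unique faithful absolutely irreducible representation, of dimension $n$. Over $\CC$ it extends to $\Gamma$, because $P$ is cyclic. After twisting by a character of $P$, we may assume that it has a nonzero $P$-fixed vector. Choose $\calO$ and a $\Gamma$-stable lattice $M$ in it. Then (2) holds. By uniqueness, $\Hom_E(\overline M{}',\overline M{}^*)$ is a line. The $p$-group $P$ acts trivially on this line, which gives (3).

Representatives of $E/Z$ form a basis of $\End(\overline M)$. The group $P$ permutes freely the $n^2-1$ lines spanned by the noncentral ones. Therefore
\[
\dim\End(\overline M)^P=1+(n^2-1)/p=n.
\]
A unipotent $n\times n$ matrix with an $n$-dimensional centralizer has one Jordan block, so (1) holds. The same count over $\CC$ shows that a generator of $P$ has distinct eigenvalues.

We obtain a smooth form $F$ with $E/Z\leq G_F$, for which $P$ has thin type. A thin type with $n=p-1$ omits exactly one nonzero weight, so all such types are equivalent.
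\end{proof}

The group in (b) is the familiar exceptional case in Theorem~B of Hall--Higman \cite{HH}.

\section{Connected components}\label{sec:conn}

\subsection{The component of the Fermat hypersurface}

Let $\calS_0$ be the connected component of $\calS$ that contains the Fermat hypersurface. Each $Z_\tau$ is connected, so it lies in $\calS_0$ as soon as it meets $\calS_0$.

\begin{prop}\label{prop:principal}
We have $Z_\tau\subset\calS_0$ in each of the following cases:
\begin{enumerate}
\item $\tau$ is not thin;
\item $\tau$ is thin and $d-1$ is not a power of $p$;
\item $\tau$ is thin, $d-1$ is a power of $p$, and (a) or (b) of Proposition~\ref{prop:extra} holds.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that a nonscalar $\gamma\in\GL(V)$ fixes both a smooth form $F$ and the Fermat form. The smooth $\gamma$-invariant forms make up a connected set, so $[F]\in\calS_0$. This applies if $F$ is fixed by a nontrivial permutation of the variables. It also applies if $F$ is a sum of two forms in disjoint nonempty sets of variables: multiply one set by $\zeta_d$.

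For $p\nmid d-1$, the form \eqref{eq:klein} is either such a sum or a single Klein form, which is fixed by a cyclic permutation. For $p\mid d-1$ and $m(0)\geq2$, the proof of Proposition~\ref{prop:exist} gives such a sum.

(2) Let $q\neq p$ be a prime factor of $d-1$, and let $y$ be a variable of nonzero weight. Let $W$ be spanned by the monomials of $W_\tau$ whose degree in $y$ is divisible by $q$. It contains all $x_a^{d-1}x_0$. By \eqref{eq:pair}, it contains a monomial in any two variables other than $y$. By the Chinese remainder theorem, for $x\neq y$ it contains some $y^ix^{d-i}$ with $0\leq i<pq$. Lemma~\ref{lem:bertini} gives a smooth $F\in W$. This form is fixed by $y\mapsto\zeta_qy$, whose type is not thin because $n-1\geq2$. Now apply (1).

(3) The form given by Proposition~\ref{prop:extra} has a projective automorphism of prime order $q\neq p$. Since $q\nmid d-1$, its type is not thin. Apply (1) again.
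\end{proof}

\subsection{The remaining types}

\begin{lem}\label{lem:rank}
Let $p\mid d-1$ and $n<p$. Suppose that $\FF_p^2$ acts diagonally on $V$ by $n$ distinct characters, one of them trivial, and fixes a smooth form. Then the action is not faithful.
\end{lem}

\begin{proof}
Suppose that it is faithful. Write the characters as linear forms $w_i=s_iX+t_iY$ on $\FF_p^2$, for $0\leq i<n$, with $w_0=0$. The points $(s_i,t_i)$ are distinct and not collinear. Put
\[
\Phi_i=\prod_{j\neq i}(w_i-w_j)\in\FF_p[X,Y].
\]
Let $0\neq h\in\FF_p^2$. The multiplicity of $[h]$ as a root of $\Phi_i$ is one less than the multiplicity of the eigenvalue $\zeta_p^{w_i(h)}$ of $h$. By Proposition~\ref{prop:exist}, this number is largest for $i=0$. Hence $\Phi_i$ divides $\Phi_0$. The degrees are equal, so $\Phi_0=\lambda_i\Phi_i$ with $\lambda_i\in\FF_p^\times$.

Lagrange interpolation gives $\sum_iw_i^k/\Phi_i=0$, and thus $\sum_i\lambda_iw_i^k=0$, for $0\leq k\leq n-2$. The binomial coefficients $\binom kj$ are nonzero in $\FF_p$. Comparing coefficients, we get
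\begin{equation}\label{eq:dependence}
\sum_i\lambda_i\psi(s_i,t_i)=0
\end{equation}
for every polynomial $\psi$ of degree at most $n-2$.

Choose three non-collinear points among the $(s_i,t_i)$. Take the line through the first two. For each of the other $n-3$ points, take a line through it that misses the third. The product of the equations of these $n-2$ lines vanishes at all the points but one. This contradicts \eqref{eq:dependence}.
\end{proof}

For an admissible type $\tau$, let $L_\tau$ be the group of $\gamma\in\GL(V)$ for which there is an affine bijection $\alpha$ fixing $\tau$ with $\gamma V_a=V_{\alpha(a)}$ for all $a$. This group is reductive with Lie algebra $\mathfrak l$. It preserves $W_\tau$ and normalizes $P$ and $D_\tau$. If $\gamma\in\Aut(F)$ normalizes $P$, then $\gamma^{-1}g\gamma=\zeta_p^bg^u$ for some $u,b$, and hence $\gamma\in L_\tau$. So for smooth $F\in W_\tau$ we have
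\begin{equation}\label{eq:normalizer}
N_{G_F}(P)=(L_\tau\cap\Aut(F))/\mu_d.
\end{equation}

\begin{prop}\label{prop:isolated}
Let $\tau$ be thin, and suppose that neither (a) nor (b) of Proposition~\ref{prop:extra} holds. If $d-1$ is a power of $p$, then $G_F$ is a cyclic $p$-group for every smooth $F\in W_\tau$.
\end{prop}

\begin{proof}
We have $p\geq n\geq3$. Since (a) fails, $\Sigma\neq\FF_p$, so $n<p$. Put $G=G_F$ and $C=N_G(P)$.

An affine bijection fixing $\tau$ has the form $a\mapsto ua$, and so it is the identity. By \eqref{eq:normalizer}, $C$ is diagonal. Smoothness at the coordinate points forces every $x_a^{d-1}x_0$ to occur in $F$. Thus each element of $C$ has a unique lift to $\Aut(F)$ fixing $x_0$, and its eigenvalues lie in $\mu_{d-1}$. Hence $C$ is an abelian $p$-group. If it were not cyclic, $P$ would lie in a subgroup isomorphic to $\FF_p^2$, contrary to Lemma~\ref{lem:rank}. So $C$ is cyclic. Its only subgroup of prime order is $P$, and therefore $C\cap hCh^{-1}=1$ for $h\in G\setminus C$.

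Suppose that $G\neq C$. By Frobenius' theorem, $G=K\rtimes C$, where $K\neq1$ and $P$ acts freely on $K\setminus\{1\}$. In particular $p\nmid|K|$. Let $q$ be a prime factor of $|K|$. The number of Sylow $q$-subgroups of $K$ is prime to $p$, so $P$ normalizes one of them. Let $A$ be a minimal nontrivial $P$-stable subgroup of its centre. Then $A$ is a simple $\FF_q[P]$-module. Commutators of lifts to $\GL(V)$ define a $P$-invariant alternating pairing $A\times A\to\mu_q$, which must be trivial or nondegenerate.

If the pairing is trivial, the preimage of $A$ in $\Aut(F)$ is abelian. It has at most $n<p$ eigenspaces, so $g$ preserves each of them. Then $P$ centralizes $A$, a contradiction.

If the pairing is nondegenerate, then $|A|=q^{2r}$, and the irreducible constituents of $V$ under the preimage of $A$ have dimension $q^r$. Hence $q^r\leq n<p$. On the other hand, $p$ divides $|A|-1=(q^r-1)(q^r+1)$. This forces $p=q^r+1$ and $n=q^r$. As $p$ is odd, $q=2$. Thus (b) holds, again a contradiction.
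\end{proof}

\subsection{Proof of the connectedness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Every admissible type is covered by Proposition~\ref{prop:principal} or by Proposition~\ref{prop:isolated}. In the second case, the group of each member of $Z_\tau$ has a unique subgroup of prime order. So $Z_\tau$ meets no $Z_{\tau'}$ with $\tau'$ inequivalent to $\tau$, and it is a connected component of $\calS$. It differs from $\calS_0$, because the group of the Fermat hypersurface is not cyclic.

These types occur only if $d-1$ is a power of $p$ and (b) fails. Their equivalence classes are then the free $\FF_p^\times$-orbits of $(n-1)$-element subsets of $\FF_p^\times$. There is no such orbit if $p\leq n$. If $p>n$ and $\xi$ is a primitive root, the orbit of $\{1,\xi,\ldots,\xi^{n-2}\}$ is free. For $\ell\mid\gcd(n-1,p-1)$, the subgroup of order $\ell$ preserves $\binom{(p-1)/\ell}{(n-1)/\ell}$ of the subsets. M\"obius inversion now gives \eqref{eq:count}.
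\end{proof}

\begin{cor}
The space $\calM$ has no isolated singular point.
\end{cor}

\begin{proof}
The set $\calS_0$ contains the positive-dimensional family $x_1^d+F'(x_2,\ldots,x_n)$. Let $\tau$ be thin, and let $a,b$ be distinct nonzero weights. Then \eqref{eq:pair} has a solution with $2\leq i\leq p-1\leq d-2$. This gives a reduced monomial, so $\dim Z_\tau>0$ by \eqref{eq:dim}.
\end{proof}

\section{Normalizers for general forms}

This section proves the following statement.

\begin{prop}\label{prop:normalizer}
Let $\tau$ be admissible, not symmetric and not split. Then $N_{G_F}(P)=\overline D_\tau$ for a general $F\in W_\tau$.
\end{prop}

Put $L=L_\tau$. By \eqref{eq:normalizer}, we must show that the stabilizer in $L$ of a general form is $D_\tau$. It clearly contains $D_\tau$. We use the decomposition
\[
W_\tau=\bigoplus_eW_e,\qquad W_e=\bigotimes_aS^{e(a)}V_a,
\]
where $e$ runs over the relations. An element $\gamma\in L$ with affine map $\alpha$ takes $W_e$ to $W_{\alpha(e)}$, and $\alpha(e_a)=e_{\alpha(a)}$. If $e$ is not basic, all monomials in $W_e$ are reduced.

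\subsection{The case $p\nmid d-1$}

We apply Lemma~\ref{lem:slice}(2) at the form $F_0$ of \eqref{eq:klein}.

\begin{lem}\label{lem:reduced}
An element $\gamma\in L_{F_0}$ acting trivially on $W_\tau/\mathfrak lF_0$ fixes every reduced monomial in $W_\tau$.
\end{lem}

\begin{proof}
The component of $F_0$ in $W_{e_a}$ is $\sum_jx_{a,j}^{d-1}x_{\varphi(a),j}$. Its derivatives in the variables of weight $\varphi(a)$ span the space $\langle x_{a,j}^{d-1}\rangle_j$. So $\gamma$ takes this space to $\langle x_{\alpha(a),j}^{d-1}\rangle_j$. The only powers of linear forms in the latter space are the multiples of its displayed generators. Hence $\gamma$ is a monomial matrix, and it preserves the span of the reduced monomials.

It remains to see that this span meets $\mathfrak lF_0$ only in $0$. For $x=x_{a,j}$, put $x^\pm=x_{\varphi^{\pm1}(a),j}$. The space $\mathfrak lF_0$ is spanned by the forms
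\[
x'\,\frac{\partial F_0}{\partial x}=x'(x^-)^{d-1}+(d-1)x'x^{d-2}x^+,
\]
where $x$ and $x'$ have equal weight. For $x'\neq x$, the non-reduced part is a nonzero multiple of $x'(x^-)^{d-1}$. These monomials are distinct and do not occur in $F_0$. For $x'=x$, we get combinations of the monomials of $F_0$. Their coefficient matrix is the sum of $(d-1)I$ and a permutation matrix, so it is invertible. Thus the non-reduced parts of all these forms are linearly independent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normalizer} for $p\nmid d-1$]
Let $\gamma$ be as in Lemma~\ref{lem:reduced}. We have to show that $\gamma\in D_\tau$.

Let $x,x'$ be distinct variables of the same weight $a$. We claim that there is a monomial $M$ such that $Mx$ and $Mx'$ are reduced monomials in $W_\tau$.
\begin{itemize}
\item If $\varphi(a)\neq a$, put $b=\varphi^{-1}(a)$ and take $M=x_{b,1}^{d-2}x_{b,2}$.
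\item If $\varphi(a)=a$ and $a$ occurs in a relation $e\neq d[a]$, then $e$ is not basic, since $\varphi$ is injective. Take any $M$ with $Mx\in W_e$.
\item Otherwise $d[a]$ is the only relation containing $a$. For $d\geq5$, take $M=x^{d-3}x'^2$. For $d\leq4$ we use that $\tau$ is not split. If $d=4$, there is a third variable $y$ of weight $a$, and we take $M=xx'y$. If $d=3$, there are two further variables $y,y'$ of weight $a$, and we take $M=yy'$.
\end{itemize}
By Lemma~\ref{lem:reduced}, $\gamma$ fixes the rational function $x/x'$. So it multiplies $x$ and $x'$ by the same scalar.

Thus whenever $m(a)\geq2$, we have $\alpha(a)=a$ and $\gamma$ is scalar on $V_a$. By Lemma~\ref{lem:reduced}, $\alpha$ also fixes each non-basic relation. Since $m\circ\varphi=m$ and $\tau$ is not symmetric, $\alpha=\mathrm{id}$. Hence $\gamma$ is scalar on every $V_a$. It fixes $F_0$ and the reduced monomials of $W_\tau$, so it lies in $D_\tau$.
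\end{proof}

\subsection{The case $p\mid d-1$}

Here each $\alpha$ fixing $\tau$ has the form $a\mapsto ua$, so $L$ preserves $V_0$.

\begin{proof}[Proof of Proposition~\ref{prop:normalizer} for $p\mid d-1$]
Take a general $F\in W_\tau$. All its components in the spaces $W_e$ are nonzero. So an element of $L_F$ that is scalar on every $V_a$ lies in $D_\tau$.

Suppose first that $\tau$ is thin. Then $L$ consists of monomial matrices. The non-reduced monomials of $F$ are the $x_a^{d-1}x_0$, whose exponent vectors are linearly independent. Hence $\mathfrak lF$ meets the span of the reduced monomials only in $0$. An element of $L_F$ acting trivially on $W_\tau/\mathfrak lF$ therefore fixes every reduced monomial in $W_\tau$, and its affine map fixes each non-basic relation. As $\tau$ is not symmetric, this element is diagonal. Lemma~\ref{lem:slice}(2) finishes this case.

Now let $r=m(0)\geq2$. By Lemma~\ref{lem:slice}(2), it suffices to find one smooth form with stabilizer $D_\tau$. Let $f\in S^dV_0$ be the component of $F$ in $W_{e_0}$; it is smooth. For $a\neq0$, write the component in $W_{e_a}$ as $\sum_{j=1}^rx_{0,j}h_{a,j}$, with $h_{a,j}\in S^{d-1}V_a$. Since $m(a)\leq r$, the rule $v\mapsto\sum_jh_{a,j}(v)x_{0,j}$ defines a finite morphism from $\PP^{m(a)-1}$ to the space $\PP(V_0)$ of lines in $V_0$. Let $Y_a$ be its image if $m(a)<r$, and its set of critical values if $m(a)=r$. Then $Y=\bigcup_aY_a$ is a nonempty proper closed subset of $\PP(V_0)$, and $L_F$ preserves it.

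The stabilizer $B$ of $Y$ is a proper closed subgroup of the simple group $\PGL(V_0)$. So it contains no nontrivial conjugacy class, and a general conjugate of the finite group $G_f$ meets $B$ trivially. Replace $f$ by a general $\GL(V_0)$-translate, leaving the other components of $F$ unchanged. The new form $F$ is still smooth, and each $\gamma\in L_F$ is now scalar on $V_0$. After multiplying by an element of $\mu_d$, we may assume that $\gamma$ is the identity there.

Then $\gamma$ fixes the $r$ general elements $h_j=\sum_ah_{a,j}$ of $H=\bigoplus_{a\neq0}S^{d-1}V_a$. If $d\geq4$, the form $h_1$ is smooth of degree at least $3$ in the variables of nonzero weight, so its stabilizer is finite. If $d=3$, then $p=2$ and $r\geq3$, and the two general quadratic forms $h_1,h_2$ have a finite common stabilizer. In both cases, an element of this finite group that fixes the further general form $h_r$ fixes all of $H$. So $\gamma$ fixes $x^{d-1}$ for every $x\in V_a$, and it is scalar on each $V_a$.
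\end{proof}

\section{Irreducible components}

\subsection{A criterion for maximality}

The next lemma is a local form of the comparison of dimensions of families used in \cite[\S2.1]{FWZ}.

\begin{lem}\label{lem:criterion}
Let $F\in W_\tau$ be general. Then $G_F$ acts trivially on $T_F^P$. The set $Z_\tau$ is an irreducible component of $\calS$ if and only if $T_F^h=T_F^P$ for all $1\neq h\in G_F$.
\end{lem}

\begin{proof}
We may assume that $|G_F|$ is minimal among the smooth forms in $W_\tau$. Lemma~\ref{lem:slice}(1) then shows that $G_F$ fixes each small $v\in T_F^P$. Near $[F]$, the set $\calS$ is the image of $\bigcup_{h\neq1}T_F^h$, and each of these spaces contains $T_F^P$. So they all equal $T_F^P$ exactly when $\dim_{[F]}\calS=\dim Z_\tau$. For general $F$, this means that $Z_\tau$ is a component.
\end{proof}

\begin{lem}\label{lem:exceptions}
If $\tau$ is symmetric or split, then $Z_\tau$ is not an irreducible component of $\calS$.
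\end{lem}

\begin{proof}
If $Z_\tau$ is a component and $F$ is general, then $G_F$ acts freely on the nonzero vectors of $T_F/T_F^P\neq0$. In such a group, a subgroup $H$ whose order is a product of two primes is cyclic. Otherwise $H$ would be a union of $k\geq2$ subgroups of prime order meeting pairwise trivially. The sum of the elements of each of them, and of $H$, acts as zero, and this gives $k-1=0$. It therefore suffices to find a noncyclic subgroup of such an order.

If $\tau$ is split, then $F=F'+F''$ in disjoint sets of variables, where $F'$ is a smooth binary cubic, ternary cubic or binary quartic. The group $\Aut(F')$ embeds in $G_F$. The normal forms
\[
x^3+y^3,\qquad x^3+y^3+z^3+\lambda xyz,\qquad x^4+\lambda x^2y^2+y^4
\]
show that it contains $\mu_3^2$ or $\mu_2^2$.

Suppose that $\tau$ is symmetric. Replacing $\alpha$ by a power, we may assume that it has prime order $q$. Each moved weight $a$ has $m(a)=m(\varphi(a))=1$. Let $\sigma$ send $x_a$ to $x_{\alpha(a)}$ for these $a$, and fix the other variables. It acts trivially on $W_e$ whenever $\alpha(e)=e$. The remaining $W_e$ are spanned by the monomials $x_a^{d-1}x_{\varphi(a)}$ with $a$ moved, and $\sigma$ permutes these monomials. Their exponent matrix in the moved variables is strictly diagonally dominant, hence invertible. After rescaling the variables, their coefficients in $F$ are all $1$, and $\sigma F=F$.

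The subgroup $\langle P,\sigma\rangle$ of $G_F$ has order $pq$. It is elementary abelian if $\alpha$ is a translation, and non-abelian otherwise.
\end{proof}

\subsection{Proof of the classification theorem}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
Suppose that $Z_\tau$ is a component. By Lemma~\ref{lem:exceptions}, $\tau$ is neither symmetric nor split. Let $f$ be a reduction. Realize $\tau'=f_*\tau$ by the map $g'$ acting on $V_a$ as $\zeta_q^{f(a)}$, and let $P'$ be the projective image of $\langle g'\rangle$. Then $W_\tau\subset W_{\tau'}$, so $Z_\tau=Z_{\tau'}$. Hence $\tau'$ is also neither symmetric nor split.

For general $F\in W_\tau$, Lemma~\ref{lem:criterion} gives $T_F^{P'}=T_F^P$. This means that $W_{\tau'}=W_\tau+\mathfrak l'F$, where $\mathfrak l'$ is the Lie algebra of the centralizer of $g'$. So the translates of $W_\tau$ by this centralizer contain a dense open subset of $W_{\tau'}$. The centralizer commutes with $D_{\tau'}$. By Proposition~\ref{prop:normalizer}, there is thus a smooth $F\in W_\tau$ with $N_{G_F}(P')=\overline D_{\tau'}$. In particular $P\leq\overline D_{\tau'}$. Hence $g$ is scalar on each eigenspace of $g'$, so $f$ is injective, and moreover $W_{\tau'}\subset W_\tau$. This proves that $\tau$ is primitive.

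Conversely, let $\tau$ be primitive, not symmetric and not split. Let $F\in W_\tau$ be general, and put $G=G_F$. By Proposition~\ref{prop:normalizer}, the group $C=\overline D_\tau$ equals $N_G(P)$. For distinct weights $a,b$, the character $t_a/t_b$ of $C$ is faithful, since a subgroup of prime order in its kernel would give a non-injective reduction. So $C$ is cyclic.

Let $P'\leq C$ have prime order and type $\tau'$. By primitivity, $W_{\tau'}=W_\tau$ and $D_{\tau'}=D_\tau$. By \eqref{eq:normalizer}, $N_G(P')$ normalizes $C$, and hence also its characteristic subgroup $P$. So $N_G(P')=C$. As $C$ has at most one subgroup of each order, it follows that
\[
C\cap hCh^{-1}=1\qquad\text{for all }h\in G\setminus C.
\]

Put $k=[G:C]$. Let $R$ be the complement in $G$ of the nontrivial elements of the $k$ conjugates of $C$. Then $|R|=|G|-k(|C|-1)=k$. By Lemma~\ref{lem:criterion}, $T_F^P=T_F^G$. Let $\chi$ be the character of $G$ on $T_F/T_F^P$. This space has no nonzero $P$-invariants, so the sums of $\chi$ over $C$ and over $G$ both vanish. Therefore
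\[
\sum_{h\in R}\chi(h)=-k\sum_{1\neq h\in C}\chi(h)=k\chi(1).
\]
Every element of $R$ thus acts trivially on $T_F/T_F^G$, and hence on $T_F$. By Proposition~\ref{prop:sing}, $k=1$. So $G=C$, which is assertion (1).

Each subgroup $P'\leq G$ of prime order now has $T_F^{P'}=T_F\cap W_\tau=T_F^P$. By Lemma~\ref{lem:criterion}, $Z_\tau$ is a component. Finally, $Z_{\tau'}=Z_\tau$ holds exactly when $Z_{\tau'}$ contains the general point $[F]$, that is, when $C$ has a subgroup of type $\tau'$. This gives (2).
\end{proof}

\section{Classification results}

\subsection{Primes dividing $d(d-1)$}

\begin{cor}\label{cor:explicit}
Let $\tau$ be admissible with $p\mid d(d-1)$. Then $Z_\tau$ is an irreducible component of $\calS$ if and only if $\tau$ is not equivalent to one of the following types, all with $c=0$:
\begin{enumerate}
\item $d=p=3$, $|\Sigma|=2$, and $m$ takes the value $2$ or $3$;
\item $d=p$, $\Sigma=\{0,\pm1\}$, and $m(1)=m(-1)=1$;
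\item $d=p+1$, $n=3$, and $\Sigma=\{0,\pm1\}$.
\end{enumerate}
The general member of such a component has $G_F\cong\ZZ/p$, and inequivalent types give different components.
\end{cor}

\begin{proof}
We first show that $\overline D_\tau=P$, so that $\tau$ is primitive. Let $(t_a)\in D_\tau$. If $c\neq0$, then $p\mid d$ and $\varphi$ is a translation, so $m$ is constant on $\FF_p$. The same $d-2$ weights complete $[a]+[b]$ and $[a+b]+[0]$ to relations. Hence $a\mapsto t_a/t_0$ is a character of $\FF_p$. If $c=0$, we may assume that $0,1\in\Sigma$ and $t_0=1$. For $a\in\Sigma$ with $1\leq a\leq p-1$, the relation
\begin{equation}\label{eq:triple}
[a]+(p-a)[1]+(d-p+a-1)[0]
\end{equation}
gives $t_at_1^{p-a}=1$. So $t_1^p=1$ and $t_a=t_1^a$.

Suppose that $\tau$ is split at $a$. For $p\mid d-1$ we would have $a=0$, but $0$ occurs in every basic relation. So $p\mid d$ and $c=0$. The relations $p[b]+(d-p)[a]$ force $d=p$, and hence $d=3$. The relation $[0]+[1]+[2]$ excludes $|\Sigma|=3$. This gives (1).

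Suppose that $\tau$ is symmetric with respect to $\alpha$. If $c\neq0$, then $\alpha$ is a translation, $n=p\geq3$ and $d\geq5$. But $\alpha$ does not fix the non-basic relation $(d-2)[0]+2[c/2]$. So $c=0$.

Let $p\mid d$. If $|\Sigma|=2$, both weights are moved and $n=2$, so $|\Sigma|\geq3$. If $d>p$, the relations $p[a]+(d-p)[b]$ show that $\alpha$ preserves every pair of weights, which is impossible. So $d=p$. By \eqref{eq:triple} and affine invariance, every triple of weights is the support of a relation with a coefficient equal to $1$. Thus $\alpha$ preserves every triple, and $|\Sigma|=3$. If $\alpha$ is a $3$-cycle on $\Sigma$, then $d=n=3$, which is excluded. So $\alpha$ is a transposition, and we get (2).

Let $p\mid d-1$. Then $\tau$ is thin and $\alpha$ moves every nonzero weight. The relation $p[a]+(d-p)[0]$ must be basic, so $d=p+1$. By \eqref{eq:pair}, any two nonzero weights form the support of a non-basic relation, and so $\alpha$ exchanges them. This gives (3).

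Conversely, the types in (1) are split. In (2) and (3), the non-basic relations have the form $i[1]+i[-1]+(d-2i)[0]$, so these types are symmetric. Theorem~\ref{thm:irreducible} now gives all the assertions.
\end{proof}

\subsection{Examples}

Table~\ref{tab:small} lists the irreducible components in three small cases. We write $m$ as $(m(0),\ldots,m(p-1))$, and $c=0$ unless indicated. The admissible types for the primes not shown are all symmetric. The results agree with the classifications in \cite{FWZ} and \cite{Zhu}.

\begin{table}[ht]
\centering
\caption{Irreducible components of $\calS$.}\label{tab:small}
\begin{tabular}{@{}ccll@{}}
\toprule
$(n,d)$ & $p$ & $m$ & $\dim Z_\tau$\\
\midrule
$(5,3)$ & $2$ & $(4,1)$, $(3,2)$ & $7,\ 6$\\
 & $3$ & $(4,1,0)$, $(2,2,1)$ & $4,\ 4$\\
\midrule
$(6,3)$ & $2$ & $(5,1)$, $(4,2)$, $(3,3)$ & $14,\ 12,\ 10$\\
 & $3$ & $(5,1,0)$, $(2,2,2)$, $(3,2,1)$ & $10,\ 8,\ 7$\\
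 & $3$ & $(2,2,2)$ with $c=1$ & $6$\\
\midrule
$(5,4)$ & $2$ & $(4,1)$, $(3,2)$ & $29,\ 25$\\
 & $3$ & $(4,1,0)$, $(3,1,1)$, $(2,2,1)$, $(3,2,0)$ & $22,\ 17,\ 15,\ 14$\\
 & $5$ & $(1,1,1,1,1)$ & $9$\\
\bottomrule
\end{tabular}
\end{table}

\begin{rmk}\label{rmk:composite}
The number $(2^{37}+1)/3$ is the product of the primes $1777$ and $25781083$. Modulo each of them, $-2$ has order $37$. A direct check shows that, modulo each of them, three powers of $-2$ have sum zero only if they are $a,a,-2a$ for some $a$. Take $d=3$, $n=74$, $p=1777$ and $c=0$, with $m=2$ on the powers of $-2$. All relations are basic, so $\overline D_\tau$ is cyclic of order $(2^{37}+1)/3$. The type is primitive, not symmetric and not split. Hence $Z_\tau$ is an irreducible component of $\calS$, of dimension $74$, and the group of its general member has composite order.
\end{rmk}

\end{document}
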